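\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate]{label=(\alph*)}

\let\ol\overline
\renewcommand{\phi}{\varphi}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\ulam}{\underline{\lambda}}
\newcommand{\uK}{\underline{K}}
\newcommand{\ev}[1]{\langle #1 \rangle}
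\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rrk}{rrk}
\DeclareMathOperator{\wt}{wt}

\title{Tensor spaces up to isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{tensor space} is a vector space with finitely many multilinear forms, and two tensor spaces are \emph{isogenous} if there are form-preserving linear maps in both directions. Bik, Danelon and Snowden classified non-degenerate cubic spaces of countable dimension up to isogeny. We treat all tensor spaces of countable dimension, over an algebraically closed field whose characteristic is zero or exceeds the degrees of the forms. Each is isogenous to a \emph{quasi-symmetric} space, which is specified by finitely many scalars, and the isogeny classes are the orbits of a sequence of connected algebraic groups on finite dimensional vector spaces. It follows that isogeny classes satisfy the descending chain condition in every degree. For non-degenerate quartic spaces we list the normal forms and determine all embeddings among them.
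\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Forms of degree three or more on an infinite dimensional vector space cannot reasonably be classified up to isomorphism. Bik, Danelon and Snowden \cite{BDS} found that the cubic case becomes simple once isomorphism is relaxed to isogeny: a single number then tells non-degenerate forms apart. In this paper we classify forms up to isogeny in every degree and for every symmetry type. One number is no longer enough, but finitely many always are.

\subsection{Background}

Fix $n \ge 1$ and an algebraically closed field $k$ of characteristic $0$ or $>n$. Call a vector space \emph{countable} if its dimension is at most $\aleph_0$. Let $\ulam=(\lambda_1,\lambda_2,\ldots)$ be a finite tuple of non-empty partitions of size at most $n$, and write $S_\lambda$ for the Schur functor. A \emph{$\ulam$-space} is a vector space $V$ with an element of
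\[
P_{\ulam}(V)=\bigoplus_j S_{\lambda_j}(V)^*.
\]
If $\ulam$ is the single partition $(n)$, this is a homogeneous polynomial of degree $n$ on $V$, and we speak of an \emph{$n$-space}. As in \cite{BDS}, an \emph{embedding} $W \to V$ is a linear map, not required to be injective, that pulls the forms of $V$ back to those of $W$. We then also say that the forms of $V$ \emph{specialize} to those of $W$. Spaces with embeddings in both directions are \emph{isogenous}. Embedability orders the set $\sY_{\ulam}$ of isogeny classes of countable $\ulam$-spaces.

A polynomial has \emph{finite strength} if it is a finite sum of products of forms of lower degree. An $n$-space is \emph{non-degenerate} if its form does not have finite strength; the classes of such spaces form a subposet $\sX_n$ of $\sY_{(n)}$. The \emph{residual rank} $\rrk(f)$ of a cubic $f$ is the dimension of the span of its derivatives $\partial_v f$ modulo quadrics of finite strength. The following is known.
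\begin{itemize}
\item In characteristic $0$, the poset $\sX_n$ has a largest and a smallest element \cite[Theorem~2.9.1]{BDDE}.
\item A countable cubic space $W$ embeds into a non-degenerate cubic space $V$ if and only if $\rrk(W) \le \rrk(V)$ \cite[Theorem~1.4]{BDS}. Thus $\sX_3 \cong \bN \cup \{\infty\}$, and $\sX_3$ satisfies the descending chain condition.
\item $\sX_4$ is not totally ordered and $\sX_5$ is not discrete \cite[\S 1.4]{BDS}.
\end{itemize}

\subsection{Quasi-symmetric spaces}

Our normal forms are of the following kind.

\begin{definition}
A $\ulam$-space is \emph{quasi-symmetric} if it has a basis $\{e_{c,I}\}$, where $c$ runs over a finite set and $I$ runs over the sets of $d_c \ge 0$ positive integers, such that $e_{c,I} \mapsto e_{c,u(I)}$ is an embedding for every strictly increasing self-map $u$ of the positive integers.
\end{definition}

The value of a form on basis vectors then depends only on their labels $c$ and on the relative order of their indices. So a quasi-symmetric space is specified by finitely many scalars.

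\begin{example} \label{ex:basic}
Let subscripts denote copies of a form in disjoint sets of variables. The following forms are quasi-symmetric, once the summation indices inside the $i$th copy are taken to exceed $i$:
\begin{gather*}
q=\sum y_i^2, \qquad c=\sum y_i^3, \qquad c^\infty=\sum y_i q_i, \\
h=\sum z_i^4, \qquad h^q=\sum z_i^2 q_i, \qquad h^c=\sum z_i c_i, \qquad h^\infty=\sum z_i c_i^\infty.
\end{gather*}
\end{example}

\begin{example} \label{ex:bracket}
For $q=\sum y_i^2$ and $q'=\sum z_i^2$, put
\[
[q|q']=\sum_{i<j} y_i^2z_j^2+\tfrac12 \sum_i y_i^2z_i^2.
\]
We allow $q=q'$. We have $[q|q']+[q'|q]=qq'$. Unlike the previous forms, $[q|q']$ makes essential use of the order of the indices.
\end{example}

\subsection{Statement of results}

To each $K=k^d$ we will attach a countable vector space $V_K$, a finite dimensional space $A_K \subset P_{\ulam}(V_K)$ of quasi-symmetric structures, and a monoid $M_K \subset \End(A_K)$ with unit group $G_K$. For $a \in A_K$, let $V(a)$ be the $\ulam$-space $(V_K,a)$.

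\begin{theorem} \label{mainthm}
The monoid $M_K$ is the image of a polynomial map from a finite dimensional affine space, and $G_K$ is a connected algebraic group that is dense in $M_K$. Moreover:
\begin{enumerate}
\item Every countable $\ulam$-space is isogenous to $V(a)$ for some $a \in A_K$, as soon as $\dim K$ is large enough.
\item For $a,b \in A_K$, the space $V(b)$ embeds into $V(a)$ if and only if $b \in M_K a$.
\item For $a,b \in A_K$, the spaces $V(a)$ and $V(b)$ are isogenous if and only if $b \in G_K a$.
\item Every $\ulam$-space $V$, of any dimension, has a countable subspace $V_0$ such that all countable spaces that embed into $V$ embed into $V_0$.
\end{enumerate}
\end{theorem}

Thus $\sY_{\ulam}$ is a union of the orbit spaces $A_K/G_K$. In particular, it is countable when $k$ is. Combining the theorem with Draisma's noetherianity theorem gives:

\begin{corollary} \label{maincor}
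The poset $\sY_{\ulam}$ satisfies the descending chain condition. In particular, so does $\sX_n$, for every $n$.
\end{corollary}

Draisma's theorem does not give this directly, since all non-degenerate $n$-spaces of dimension $\aleph_0$ have the same orbit closure. We apply it to the functor $K \mapsto A_K$ instead. This gives one answer to the question in \cite[\S 1.6]{BDS} of how noetherianity relates to isogeny.

\subsection{Low degrees}

For cubics, the normal forms are $f_0+\sum \ell_jq_j+\epsilon c+\epsilon' c^\infty$, where $f_0$ and the $\ell_j$ are cubic and linear forms in finitely many further variables. The residual rank is infinite if $\epsilon' \ne 0$, and otherwise it is the dimension of the span of the $\ell_j$.

For a quartic space $(V,f)$, let $s(V) \le r(V)$ be the codimensions of the subspaces
\[
V^\flat=\{v : \rrk(\partial_v f)<\infty\}, \qquad V^\sharp=\{v : \partial_v f \text{ has finite strength}\}.
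\]
For $s \in \bN$ and $s \le r \le \infty$, put $F_{s,r}=\sum_{i \le s} x_i c_i^\infty+\sum_{s<i \le r} x_ic_i$. Write $k[x]=k[x_1,x_2,\ldots]$.

\begin{theorem} \label{thm:quartic}
Every countable non-degenerate quartic space is isogenous to one of
\[
\text{\rm (I)}\ h^\infty, \qquad \text{\rm (II)}\ F_{s,r}+h^q, \qquad \text{\rm (III)}\ F_{s,r}+\sum_j p_jq_j+\sum_{j,l} B_{jl}[q_j|q_l]+h,
\]
where $p$ is a finite column of quadrics in $k[x]$ and $B$ is a square matrix. The space {\rm (I)} has $s(V)=\infty$, and the others have $s(V)=s$ and $r(V)=r$. Let $W$ be a countable quartic space.
\begin{enumerate}
\item $W$ embeds into {\rm (I)}.
\item $W$ embeds into {\rm (II)} if and only if $s(W) \le s$ and $r(W) \le r$.
\item No space {\rm (I)} or {\rm (II)} embeds into a space {\rm (III)}.
\item The space {\rm (III)} with data $(s',r',p',B')$ embeds into the one with data $(s,r,p,B)$ if and only if there are a linear substitution $\rho$ of $k[x]$, a matrix $A$, and a column $u$ of quadrics in $k[x]$ such that:
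\begin{itemize}
\item the span of $\rho(x_1),\ldots,\rho(x_s)$ contains $x_i$ for all $i \le s'$;
\item if $r<\infty$, the span of $\rho(x_1),\ldots,\rho(x_r)$ contains $x_i$ for all $i \le r'$;
\item $B'=A^TBA$, and $p' \equiv A^T(\rho(p)+B^Tu)$ modulo $(\rho(x_1),\ldots,\rho(x_s))$.
\end{itemize}
\end{enumerate}
\end{theorem}

For example, the forms $[q_1|q_2]+t[q_2|q_1]+h$ with $t \ne 0$ are pairwise incomparable, except that $t$ and $t^{-1}$ give the same class. So $\sX_4$ has infinite antichains.

\subsection{Scope}

For $n=3$ our hypothesis on $k$ is that of \cite{BDS}, and we drop non-degeneracy. We use the hypothesis to form exponentials and to decompose polynomial functors; we prove nothing in smaller characteristic. The space $A_K$ is given by an explicit recursion. The monoid $M_K$ has a short intrinsic definition (\S \ref{ss:monoid}), but we turn part~(b) of Theorem~\ref{mainthm} into explicit equations only for quartics.

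\subsection{Related work}

Besides \cite{BDS}, the closest work is \cite{BDDE}, which introduced the specialization order and constructed maximal tensors; the trees in \S \ref{ss:standard} generalize that construction. Harman and Snowden \cite{HS} study the coarser relation of Zariski equivalence, using the geometry of \cite{BDES}, and show that each Zariski class has a largest isogeny class. They mention a broader theory of isogeny as forthcoming \cite[\S 1.1]{HS}. We know of no public version of it, and so cannot compare results.

Our main tool, Theorem~\ref{thm:structure}, is modeled on two results about strength. One is the theorem of Erman, Sam and Snowden \cite{ESS}, inspired by Ananyan and Hochster \cite{AH}, that the ring of forms is a polynomial ring. The other is the universality theorem of Kazhdan and Ziegler \cite{KZ} and of \cite{BDDE}, which specializes forms of infinite strength to any forms in \emph{finitely} many variables. We use a finer set of generators, which can be specialized to forms in infinitely many variables.

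Building an embedding out of vectors that lie further and further out follows \cite{BDS}. Decomposing a functor on $N \oplus X$ is the shift technique of \cite{Draisma}. The ordered sums are relatives of quasi-symmetric functions \cite{Gessel}, iterated integrals \cite{Chen} and shuffle algebras \cite{Ronco}. The passage from tensors to polynomials in \S \ref{ss:poly} is standard; see, e.g., \cite{DS}.

\subsection{Notation}

From \S \ref{ss:poly} on, graded objects are truncated above degree $n$. We write $V_{\le j}$ for $V_1 \oplus \cdots \oplus V_j$, and so on. The map that a linear map $\rho$ induces on a functor is again called $\rho$.

\section{Preliminaries}

\subsection{Polynomial functors}

We use polynomial functors of total degree at most $n$ in finitely many vector space variables $X=(X_\tau)$. For a family $\sigma$ of partitions, put $S_\sigma(X)=\bigotimes_\tau S_{\sigma(\tau)}(X_\tau)$ and $\deg \sigma=\sum_\tau |\sigma(\tau)|$. Under our hypothesis on $k$, Schur--Weyl duality \cite{Green} gives two facts, for $\sigma$ of degree at most $n$.
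\begin{itemize}
\item[(F1)] Every such functor $F$ is $\bigoplus_\sigma S_\sigma \otimes \Hom(S_\sigma,F)$.
\item[(F2)] If $X$ and $Y$ are finite dimensional, the tuples $(S_\sigma(\xi))_\sigma$ with $\xi \in \Hom(X,Y)$ span $\bigoplus_\sigma \Hom(S_\sigma(X),S_\sigma(Y))$.
\end{itemize}
A \emph{closed subfunctor} of a one-variable polynomial functor $F$ is a family of Zariski closed subsets of the spaces $F(k^d)$ that is preserved by all linear maps. Draisma's theorem \cite{Draisma} says that if these spaces are finite dimensional and $F$ has finite degree, then closed subfunctors satisfy the descending chain condition.

\begin{lemma} \label{lem:image}
Let $\Theta \colon Z \to A$ be a polynomial map of bounded degree from any vector space to a finite dimensional one.
\begin{enumerate}
\item Some finite dimensional subspace $Z_0 \subset Z$ has $\Theta(Z_0)$ dense in $\Theta(Z)$.
\item $\Theta(Z)$ is the image of a polynomial map from a finite dimensional affine space.
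\end{enumerate}
\end{lemma}

\begin{proof}
(a) The closures of the sets $\Theta(Z_0)$ are irreducible and form a directed family. One of largest dimension contains the others.

(b) Choose homogeneous polynomials $g_1,\ldots,g_e$ of positive degree that generate an algebra containing the components of $\Theta$. If a non-trivial homogeneous combination of them has finite strength, replace one $g_i$ by finitely many forms of lower degree. This process terminates. Once no such combination exists, $(g_1,\ldots,g_e) \colon Z \to k^e$ is surjective by \cite[Theorem~2.1]{BDS}.
\end{proof}

\subsection{Tensors as polynomials} \label{ss:poly}

Fix $U=k^m$, where each $\lambda_j$ has at most $m$ rows; for $n$-spaces take $U=k$. From now on $\lambda$ denotes a partition with at most $m$ rows. For vector spaces $E$ and $V$, define graded rings
\[
R(E)=\Sym(U \otimes E)=\bigoplus_\lambda S_\lambda(U) \otimes S_\lambda(E), \qquad
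P(V)=\bigoplus_\lambda S_\lambda(U) \otimes S_\lambda(V)^*.
\]
The second is the ring of polynomial functions on $\Hom(U,V)$. It contains $R(V^*)$, with equality if $V$ is finite dimensional. We recover $S_{\lambda}(V)^*$ as $\Hom_{\GL(U)}(S_{\lambda}(U),P(V))$.

\subsection{Layered spaces}

A \emph{layered space} is a vector space $V=\bigoplus_{i \ge 1} V_i$ with each $V_i$ finite dimensional. Every countable space can be layered. For a form $f$, let $f_{\ge i}$ and $f_{>i}$ be its pull-backs along the projections of $V$ onto $V_{\ge i}$ and $V_{>i}$. Let $E_i \subset V^*$ be the annihilator of $V_{<i}$, and let $I_i \subset R(E_i)$ be the ideal generated by $U \otimes V_i^*$. It is the kernel of $f \mapsto f_{>i}$ on $R(E_i)$, and so has the form $\bigoplus_\lambda S_\lambda(U) \otimes I_{i,\lambda}$ with $I_{i,\lambda} \subset S_\lambda(E_i)$.

For $\lambda \ne \emptyset$ and a vector space $X$, put
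\[
\Lambda_\lambda(X)=\prod_{i \ge 1} (I_{i,\lambda} \otimes X).
\]
We identify $\delta=(\delta_i)$ with the $X$-valued form $\sum_i \delta_i \colon S_\lambda(V) \to X$. The sum is finite on each finite dimensional subspace of $V$, and $\delta_i=\delta_{\ge i}-\delta_{>i}$. In this way $\Lambda_\lambda(X)$ contains $S_\lambda(V^*) \otimes X$, whose elements we call \emph{elementary}.

\begin{lemma} \label{lem:elem}
If $\delta \in \Lambda_\lambda(X)$ vanishes on a subspace $H \subset V$ of finite codimension, then $\delta$ is elementary.
\end{lemma}

\begin{proof}
Let $\pi$ be a projection of $V$ onto $H$, and choose $j$ with $\ker \pi \subset V_{\le j}$. Then $\pi^*$ fixes $E_i$, and hence $\delta_i$, for $i>j$. As $\pi^*\delta=0$, we get $\delta=\delta-\pi^*\delta=\sum_{i \le j} (\delta_i-\pi^*\delta_i)$.
\end{proof}

\section{Systems} \label{s:systems}

Fix a vector $v$ and a form $f$. For $w$ in a suitable subspace of finite codimension, $f(v+w)$ is a combination of finitely many auxiliary forms evaluated at $w$. So vectors act on auxiliary forms by unipotent operators. In this section we set up a free model for this action.

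\subsection{Types}

We define \emph{types} and their \emph{weights} recursively. A \emph{shape} $\sigma$ assigns a partition to each type, and has weight $\wt \sigma=\sum_\tau |\sigma(\tau)| \wt \tau$. A type is a pair $\tau=(\lambda,\sigma)$ of a non-empty partition and a shape, other than $((1),\emptyset)$. Its \emph{order} is $|\lambda|$ and its weight is $|\lambda|+\wt \sigma$. Thus $\sigma$ involves only types lighter than $\tau$. We keep only the finitely many types of weight at most $n$. A \emph{typed space} is a family $L=(L_\tau)$ of vector spaces. Maps and subspaces of typed spaces are taken type by type.

Define polynomial functors $\cF_d$ of typed spaces, with an action of $\GL(U)$, by induction on $d$. Put $\cF_0=k$. For $d \ge 1$, use (F1) to define multiplicity spaces $\cK_d^{(\lambda,\sigma)}(L)$ by
\begin{equation} \label{eq:K}
R_a(E) \otimes \cF_{d-a}(L \oplus X)=\bigoplus_{|\lambda|=a,\ \sigma} S_\lambda(E) \otimes S_\sigma(X) \otimes \cK_d^{(\lambda,\sigma)}(L) \qquad (1 \le a \le d),
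\end{equation}
naturally in $E$ and $X$. Take $\cK_d^{(\lambda,\sigma)}=0$ if $|\lambda|>d$, and put
\[
\cF_d(L)=\bigoplus_\tau L_\tau \otimes \cK_d^\tau(L), \qquad \cF=\bigoplus_d \cF_d, \qquad \cP(E,L)=R(E) \otimes \cF(L).
\]
The functor $\cF_d$ is homogeneous of degree $d$ when $L_\tau$ is given degree $\wt \tau$. Let $\varepsilon \colon \cP(E,L) \to R(E)$ be the projection onto $R(E) \otimes \cF_0$. Taking $X=L$ in \eqref{eq:K} and applying the addition map $L \oplus L \to L$, we see that each $\kappa \in \cK_d^{(\lambda,\sigma)}(L)$ defines a linear map
\[
\kappa \colon S_\lambda(E) \otimes S_\sigma(L) \to R_{|\lambda|}(E) \otimes \cF_{d-|\lambda|}(L).
\]

\begin{example} \label{ex:types}
Let $U=k$, and identify a type $\tau$ with the shape that has one box at $\tau$. The only type of weight $2$ is $\mathsf{q}=((2),\emptyset)$. The types of weight $3$ are $((3),\emptyset)$ and $((1),\mathsf{q})$. Those of weight $4$ are $((4),\emptyset)$, $((2),\mathsf{q})$, and $((1),\tau)$ with $\tau$ of weight $3$. We have
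\[
\cF_1=0, \quad \cF_2(L)=L_{\mathsf{q}}, \quad \cF_3(L)=\bigoplus_{\wt \tau=3} L_\tau, \quad \cF_4(L)=(L_{\mathsf{q}} \otimes L_{\mathsf{q}}) \oplus \bigoplus_{\wt \tau=4} L_\tau.
\]
These seven types correspond to the seven forms in Example~\ref{ex:basic}, and $L_{\mathsf{q}} \otimes L_{\mathsf{q}}$ corresponds to Example~\ref{ex:bracket}.
\end{example}

\subsection{Steps and systems}

A \emph{step} of order $a$ on $L$, with coefficients in $E$, is a family of linear maps $D \colon L_\tau \to S_\lambda(E) \otimes S_\sigma(L)$, one for each type $\tau=(\lambda,\sigma)$ of order $a$. We set $D=0$ on the other types. A step acts $R(E)$-linearly on $\cP(E,L)$ by
\[
D(g \otimes \kappa)=\kappa(Dg), \qquad D(\cF_0)=0.
\]
This operator commutes with $\GL(U)$, preserves total degree, and raises the degree in $R(E)$ by $a$. So $D^{n+1}=0$, and $\exp D$ is defined. The action is linear in $D$ and natural in $E$. It is also natural in $L$: if $N \subset L$ and $\rho \colon L \to Y$, and $D'$ is a step on $Y$ with $\rho D=D'\rho$ on $N$, then $\rho D=D'\rho$ on $\cF(N)$.

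\begin{definition}
A \emph{system} on a layered space $V$ is a typed space $L$ with linear maps $L_\tau \to \Lambda_\lambda(S_\sigma(L))$, written $g \mapsto \delta_g$, for all types $\tau=(\lambda,\sigma)$.

An element of $\Lambda_\lambda(S_\sigma(L))$ is \emph{negligible} if the induced map $S_\lambda(H) \to S_\sigma(L/N)$ vanishes for some $H \subset V$ of finite codimension and some finite dimensional $N \subset L$. The system is \emph{generic} if $\delta_g$ is negligible only for $g=0$.
\end{definition}

Given a system, let $D_{i,a}$ be the step of order $a$, with coefficients in $E_i$, given by $g \mapsto (\delta_g)_i$. Put
\[
\gamma_i=\exp(D_{i,n}) \cdots \exp(D_{i,1}).
\]
If $\alpha \colon C \to V$ is a linear map of finite rank, then $\alpha^*I_i=0$ for large $i$. We can thus define an automorphism of $\cP(C^*,L)$ by the finite product
\[
\Gamma(\alpha)=\cdots (\alpha^*\gamma_3)(\alpha^*\gamma_2)(\alpha^*\gamma_1).
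\]
For $\mu \in \cF(L)$, let $\ev{\mu} \in P(V)$ be the unique element with $\alpha^*\ev{\mu}=\varepsilon\Gamma(\alpha)\mu$ for all such $\alpha$. Extending $R(V^*)$-linearly gives a graded, $\GL(U)$-equivariant map
\[
\ev{-} \colon \cP(V^*,L) \to P(V).
\]

\begin{theorem} \label{thm:structure}
Let $V$ be a layered space.
\begin{enumerate}
\item Every generic system on $V$, for instance the zero system, is contained in a generic system for which $\ev{-}$ is surjective.
\item Let $L$ be a generic system on $V$, and let $L'$ be any system on a layered space $W$. Let $E \subset V^*$ and $N \subset L$ be finite dimensional, and let $\rho \colon (E,N) \to (W^*,L')$ be a pair of linear maps. Then there is a linear map $\psi \colon W \to V$ with $\psi^*\ev{\mu}=\ev{\rho\mu}$ for all $\mu \in \cP(E,N)$.
\item For a generic system, $\ev{-}$ is injective.
\end{enumerate}
\end{theorem}

In short, $P(V)$ is the value of the fixed polynomial functor $\cP$ on a space of generators, and any finite number of generators can be specialized at will.

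\section{Proof of Theorem~\ref{thm:structure}: existence}

Let $L^0$ be a generic system. We define $L \supset L^0$ by induction on weight. Let $\tau=(\lambda,\sigma)$, and suppose $L$ is defined in weights below $\wt \tau$. The negligible elements form a subspace of $\Lambda_\lambda(S_\sigma(L))$. No non-zero element of $L^0_\tau$ maps into it, as one sees by applying a retraction $L \to L^0$. We may thus choose $L_\tau \supset L^0_\tau$ mapping isomorphically onto a complement of that subspace. The resulting system is generic.

Each $\delta \in \Lambda_\lambda(S_\sigma(L))$ is now negligible up to some $\delta_g$. For the excluded pair $((1),\emptyset)$ every $\delta$ is negligible, because a linear form vanishes on a hyperplane.

We prove that $\ev{-}$ is surjective in degree $d \ge 1$, assuming this in lower degrees. Let $B \subset P_d(V)$ be its image. For $f \otimes \mu \in \cP(V^*,L)$ write $[f \otimes \mu]_i=f \cdot \ev{\mu}_{>i}$. A \emph{sequence of order $a$} is an element $\xi=(\xi_i)$ of $\prod_i ((I_i)_a \otimes \cF_{d-a}(L))$, and we put
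\[
\textstyle\int \xi=\sum_i [\xi_i]_i \in P_d(V).
\]
Let $J_a$ be the span of the $\int \xi$ with $\xi$ of order at least $a$. Thus $J_{d+1}=0$.

\begin{lemma} \label{lem:ex1}
We have $J_1=P_d(V)$.
\end{lemma}

\begin{proof}
Write $f=\sum_i (f_{\ge i}-f_{>i})$. The $i$th term is a finite sum of products $f'f''$, where $f' \in R(V_i^*)$ has positive degree and $f''=f''_{>i}$. By induction, $f''$ is a finite sum of terms $f'''_{>i} \ev{\mu}_{>i}$ with $f''' \in R(V^*)$, and $f'f'''_{>i} \in I_i$.
\end{proof}

If $|\lambda|=a$, then $\kappa \in \cK_d^{(\lambda,\sigma)}(L)$ and $\delta \in \Lambda_\lambda(S_\sigma(L))$ give a sequence $\kappa(\delta)=(\kappa(\delta_i))_i$ of order $a$. Every sequence is a finite sum of these, by \eqref{eq:K} and because $\cK_d^{(\lambda,\sigma)}(0)$ is finite dimensional.

\begin{lemma} \label{lem:ex2}
If $\delta$ is elementary, or $\delta=\delta_g$ for some $g$, then $\int \kappa(\delta) \in B+J_{a+1}$.
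\end{lemma}

\begin{proof}
The definition of $\ev{\mu}$ gives $\ev{\mu}_{\ge i}=[\gamma_i\mu]_i$, and $(\gamma_i-1)\mu$ lies in $I_i \otimes \cF(L)$. Take $\mu=g \otimes \kappa$. Steps of order other than $a$ kill $\mu$, so $(\gamma_i-1)\mu$ equals $\kappa((\delta_g)_i)$ plus terms with coefficients of degree $>a$. Hence
\[
\ev{\mu}=\sum_i [(\gamma_i-1)\mu]_i \equiv \textstyle\int \kappa(\delta_g) \pmod{J_{a+1}}.
\]
If $\delta$ is elementary, then $\kappa(\delta)$ is a finite sum of sequences $\xi_i=(f_{\ge i}-f_{>i}) \otimes \mu$ with $f \in R_a(V^*)$ and $\mu \in \cF_{d-a}(L)$. For such a sequence,
\[
f\ev{\mu}=\sum_i \big(f_{\ge i}\ev{\mu}_{\ge i}-f_{>i}\ev{\mu}_{>i}\big)={\textstyle\int} \xi+\sum_i [f_{\ge i}(\gamma_i-1)\mu]_i,
\]
and the last sum belongs to $J_{a+1}$.
\end{proof}

\begin{lemma} \label{lem:ex3}
For all $\kappa$ and $\delta$ we have $\int \kappa(\delta) \in B+J_{a+1}$.
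\end{lemma}

\begin{proof}
We use induction on $\deg \sigma$. By Lemma~\ref{lem:ex2}, we may assume $\delta$ is negligible, with witnesses $H$ and $N$. Write $L=N \oplus X$. By (F1),
\[
S_\sigma(N \oplus X)=S_\sigma(X) \oplus \bigoplus_{\deg \sigma'<\deg \sigma} S_{\sigma'}(X) \otimes T_{\sigma'},
\]
where $T_{\sigma'}$ is the finite dimensional space of natural maps $S_{\sigma'}(-) \to S_\sigma(N \oplus -)$. The component of $\delta$ in $S_\sigma(X)$ vanishes on $H$. It is elementary by Lemma~\ref{lem:elem}, so Lemma~\ref{lem:ex2} applies to it.

The rest of $\delta$ is a finite sum of terms $\theta(\delta')$ with $\theta \in T_{\sigma'}$ and $\delta' \in \Lambda_\lambda(S_{\sigma'}(X))$. Composing $\theta$, $\kappa$ and the addition map $L \oplus N \to L$ gives $\kappa' \in \cK_d^{(\lambda,\sigma')}(L)$ with $\kappa(\theta(\delta'))=\kappa'(\delta')$. These terms are covered by the inductive hypothesis.
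\end{proof}

Thus $J_a \subset B+J_{a+1}$ for all $a$, and Lemma~\ref{lem:ex1} gives $B=P_d(V)$. This proves Theorem~\ref{thm:structure}(a).

\section{Proof of Theorem~\ref{thm:structure}: specialization}

We first show that a single exponential $\exp D$ can be imitated by vectors lying arbitrarily far out in $V$. We then imitate the operators of $L'$ one layer at a time.

\subsection{Moves}

The following lemma holds for any system $L$ on $V$.

\begin{lemma} \label{lem:sep}
Let $N \subset L$ be finite dimensional and let $j \ge 1$. There are a finite dimensional $N^+ \supset N$ and a subspace $H^+ \subset V$ of finite codimension such that:
\begin{enumerate}
\item For $i \le j$, the $D_{i,a}$ restrict to steps on $N^+$ with coefficients in a finite dimensional subspace of $E_i$.
\item If $\alpha \colon C \to V_{\le j}$ and $\beta \colon C \to H^+$ have finite rank, then $\Gamma(\alpha+\beta)=\Gamma(\beta)\Gamma(\alpha)$ on $\cF(N^+)$, and $(\alpha+\beta)^*\delta_g=\alpha^*\delta_g+\beta^*\delta_g$ for $g \in N^+$.
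\end{enumerate}
\end{lemma}

\begin{proof}
Each $D_{i,a}g$ involves finitely many elements of $L$, all lighter than $g$. Adjoining these repeatedly, for $i \le j$, gives $N^+$ after at most $n$ rounds. Let $H^+$ be the subspace of $V_{>j}$ on which the coefficient spaces in (a) vanish. For $i \le j$ we have $(\alpha+\beta)^*D_{i,a}=\alpha^*D_{i,a}$ on $N^+$, and $\beta^*D_{i,a}=0$. For $i>j$ we have $(\alpha+\beta)^*D_{i,a}=\beta^*D_{i,a}$ and $\alpha^*D_{i,a}=0$. This gives (b).
\end{proof}

Now let $L$ be generic. Fix a finite dimensional space $C$ and a finite dimensional typed space $Y$, and put $R=R(C^*)$.

A \emph{position} is a triple $(N,\rho,H)$, where $N \subset L$ is finite dimensional, $\rho \colon N \to Y$ is linear, and $H \subset V$ has finite codimension. A \emph{refinement} enlarges $N$, extends $\rho$ and shrinks $H$. A \emph{move} from $(N,\rho,H)$ is a pair $(\alpha,\tilde\rho)$, where $\alpha \colon C \to H$ is linear and $\tilde\rho \colon L \to Y$ extends $\rho$. Its \emph{successor} is the refinement $(N^+,\tilde\rho|_{N^+},H \cap H^+)$, obtained from Lemma~\ref{lem:sep} with $j$ so large that $\alpha(C) \subset V_{\le j}$. A \emph{chain} is a finite sequence of moves, each made from the successor of the previous one.

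Let $\eta$ be a product of exponentials of steps on $Y$ with coefficients in $C^*$. The move \emph{imitates $\eta$ to order $a$} if
\[
\tilde\rho\,\Gamma(\alpha) \equiv \eta\rho \pmod{R_{>a}}
\]
as maps $\cF(N) \to R \otimes \cF(Y)$. For $a=n$ this is an equality. If the move imitates $\eta$ to order $a-1$, its \emph{error} is the component of $\tilde\rho\,\Gamma(\alpha)-\eta\rho$ in $R_a \otimes \cF(Y)$. Write $\eta[t]$ for the result of scaling $C^*$ by $t \in k$.

\begin{lemma} \label{lem:chain}
Let $(\alpha_1,\rho_1),\ldots,(\alpha_e,\rho_e)$ be a chain starting from $(N,\rho,H)$, and let $t_1,\ldots,t_e \in k$. Then $(\sum t_s\alpha_s,\rho_e)$ is a move from $(N,\rho,H)$. If the $s$th move imitates $\eta_s$ to order $a-1$ with error $z_s$, then this move imitates $\eta_e[t_e] \cdots \eta_1[t_1]$ to order $a-1$, with error $\sum t_s^a z_s|_{\cF(N)}$.
\end{lemma}

\begin{proof}
Scaling $\alpha_s$ by $t_s$ replaces $\eta_s$ by $\eta_s[t_s]$ and $z_s$ by $t_s^az_s$. By induction it is then enough to treat $e=2$ and $t_s=1$. Let $\Delta_s$ be the difference whose leading part is $z_s$. The operator $\Gamma(\alpha_1)$ maps $\cF(N)$ into $R \otimes \cF(N^+)$, where $\rho_2=\rho_1$. So on $\cF(N)$,
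\[
\rho_2\Gamma(\alpha_1+\alpha_2)=\rho_2\Gamma(\alpha_2)\Gamma(\alpha_1)=\eta_2\eta_1\rho+\eta_2\Delta_1+\Delta_2\Gamma(\alpha_1).
\]
Both $\eta_2$ and $\Gamma(\alpha_1)$ are the identity modulo $R_{>0}$, and the claim follows.
\end{proof}

\subsection{Imitating one step}

Genericity enters only through the next lemma.

\begin{lemma} \label{lem:linear}
Let $D$ be a step of order $a$ on $Y$ with coefficients in $C^*$. From any position $(N,\rho,H)$ there is a move with $\tilde\rho(\alpha^*\delta_g)=D\rho g$ for all $g \in N$ whose type has order $a$.
\end{lemma}

\begin{proof}
Let $T=\bigoplus_\tau \Hom(N_\tau,S_\lambda(C^*) \otimes S_\sigma(Y))$, summed over the types of order $a$. A move from a refinement $(N',\rho',H')$ has a \emph{value} $g \mapsto \tilde\rho(\alpha^*\delta_g)$ in $T$. We claim that these values span $T$, for every refinement. Granting this, choose a chain whose values $z_s$ form a basis of $T$. By Lemma~\ref{lem:sep}(b), the move $\sum t_s\alpha_s$ has value $\sum t_s^az_s$. This can be any element of $T$, since $k$ is algebraically closed.

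Suppose a non-zero functional on $T$ kills all these values. Write it as $\sum_{\tau,l} g_{\tau,l} \otimes \theta_{\tau,l}$, where the $g_{\tau,l} \in N_\tau$ are non-zero and, for each $\tau$, the $\theta_{\tau,l}$ are independent functionals on $S_\lambda(C^*) \otimes S_\sigma(Y)$. Let $e$ be the largest value of $\deg \sigma$ that occurs. Write $L=N' \oplus X$ and take $\tilde\rho=\rho' \oplus t\xi$ with $\xi \colon X \to Y$. Extracting the coefficient of $t^e$ gives
\[
\sum_{\deg \sigma=e} \sum_l \theta_{\tau,l}\big((S_\lambda(\alpha^*) \otimes S_\sigma(\xi))\,\ol\delta_{\tau,l}\big)=0
\]
for all $\alpha \colon C \to H'$ and all $\xi$. Here $\ol\delta_{\tau,l}$ is the component of $\delta_{g_{\tau,l}}$ in $S_\sigma(X)$.

Let $H_0 \subset H'$ be finite dimensional. The restrictions of the $\ol\delta_{\tau,l}$ to $H_0$ lie in $S_\lambda(H_0^*) \otimes S_\sigma(X_0)$ for some finite dimensional $X_0 \subset X$. Apply (F2) to the pairs $(H_0^*,X_0)$ and $(C^*,Y)$. It lets us replace the operators $S_\lambda(\alpha^*) \otimes S_\sigma(\xi)$ above by arbitrary linear maps, independently for each $\tau$. Hence each $\ol\delta_{\tau,l}$ with $\deg \sigma=e$ vanishes on $H_0$, and so on $H'$. Thus $\delta_{g_{\tau,l}}$ is negligible, contradicting genericity.
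\end{proof}

\begin{proposition} \label{prop:imitate}
Let $\eta$ be a product of exponentials of steps on $Y$ with coefficients in $C^*$. From any position there is a move with $\tilde\rho\,\Gamma(\alpha)=\eta\rho$ on $\cF(N)$.
\end{proposition}

\begin{proof}
We show by induction on $a$, for all $Y$ at once, that $\eta$ can be imitated to order $a$. The case $a=0$ is trivial. By Lemma~\ref{lem:chain} we may assume that $\eta=\exp D$ for a step $D$ of some order $b$. Let $(N,\rho,H)$ be the given position. If $b>a$, take $\alpha=0$.

\emph{The case $b<a$.} Restrict all errors to $\cF(N)$, so that they lie in one finite dimensional space. For a refinement $\mathfrak{p}$ of the given position, let $Z_{\mathfrak{p}}$ be the span of the errors of the moves from $\mathfrak{p}$ that imitate the identity to order $a-1$. Refining $\mathfrak{p}$ can only shrink $Z_{\mathfrak{p}}$. So we may choose $\mathfrak{p}$ such that all its refinements have the same span $Z$. From any refinement of $\mathfrak{p}$, there is a chain of such moves whose errors form a basis of $Z$. By Lemma~\ref{lem:chain}, every element of $Z$ is therefore the error of one such move.

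By induction, there is a chain of three moves starting from $\mathfrak{p}$, each imitating $\exp D$ to order $a-1$. Let $z_1,z_2,z_3$ be their errors. If $t_1^b+t_2^b+t_3^b=0$, then $\prod_s \exp(t_s^bD)$ is the identity. Lemma~\ref{lem:chain} thus gives
\[
t_1^az_1+t_2^az_2+t_3^az_3 \in Z \quad \text{whenever} \quad t_1^b+t_2^b+t_3^b=0.
\]
The functions $t_1^a,t_2^a,t_3^a$ are linearly independent on this cone. Indeed, suppose $\sum c_st_s^a$ vanishes on it. As $a$ and $b$ are invertible in $k$, comparing gradients shows that $c_st_s^{a-b}$ is independent of $s$ at each point with non-zero coordinates. For $c \ne 0$ this allows only finitely many ratios $(t_1:t_2:t_3)$, which is absurd.

It follows that $z_1 \in Z$. Keep the first move, and follow it by a move that imitates the identity to order $a-1$ with error $-z_1$. Their sum imitates $\exp D$ to order $a$ on $\cF(N)$.

\emph{The case $b=a$.} Take $(\alpha,\tilde\rho)$ from Lemma~\ref{lem:linear}, with successor $(N^+,\tilde\rho|_{N^+},H')$. The step $D_\alpha=\sum_i \alpha^*D_{i,a}$ satisfies $\tilde\rho D_\alpha=D\rho$ on $\cF(N)$. We have
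\[
\Gamma(\alpha) \equiv \eta'(1+D_\alpha) \pmod{R_{>a}},
\]
where $\eta'$ is the product of the factors of $\Gamma(\alpha)$ of order less than $a$. On $R \otimes \cF(N^+)$, the inverse of $\eta'$ is a product of exponentials of steps on $N^+$ of order less than $a$. Apply the previous case and Lemma~\ref{lem:chain}, with $N^+$ in place of $Y$. We get a move $(\beta,\pi)$ from $(N^+,\mathrm{id},H')$ that imitates this inverse to order $a$. On $\cF(N)$ and modulo $R_{>a}$,
\[
\tilde\rho\pi\,\Gamma(\alpha+\beta)=\tilde\rho\pi\,\Gamma(\beta)\Gamma(\alpha) \equiv \tilde\rho(1+D_\alpha)=(1+D)\rho \equiv \exp(D)\rho.
\]
So $(\alpha+\beta,\tilde\rho\pi)$ is the required move.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(b)]
Let $\gamma_i'$ be the operators of $L'$. We construct maps $\psi_i \colon W \to V$ of finite rank, finite dimensional subspaces $N_i \subset L$, maps $\rho_i \colon N_i \to L'$, and decreasing subspaces $H_i \subset E^\perp$ of finite codimension, for $i \ge 0$. Put $N_{-1}=N$. The pair $(N_i,H_i)$ will come from Lemma~\ref{lem:sep}, applied to $N_{i-1}$ and the image of $\psi_i$, after shrinking $H^+$. We require:
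\begin{itemize}
\item $\psi_0^*=\rho$ on $E$, and $\rho_0\Gamma(\psi_0)=\rho$ on $\cF(N)$;
\item for $i \ge 1$, the map $\psi_i$ kills $W_{<i}$, has image in $H_{i-1}$, and satisfies $\rho_i\Gamma(\psi_i)=\gamma_i'\rho_{i-1}$ on $\cF(N_{i-1})$.
\end{itemize}

For $i=0$, let $C=E^*$ and choose $\alpha \colon C \to V$ with $\alpha^*$ the identity on $E$. Take $N^+$ and $H^+$ from Lemma~\ref{lem:sep}. Proposition~\ref{prop:imitate} gives a move $(\beta,\pi)$ from $(N^+,\mathrm{id},H^+ \cap E^\perp)$ that imitates $\Gamma(\alpha)^{-1}$ exactly. Then $\pi\Gamma(\alpha+\beta)$ is the identity on $\cF(N)$. Let $\psi_0$ be $\alpha+\beta$ composed with the map $W \to C$ dual to $\rho|_E$. Let $\rho_0$ be $\pi$ followed by any extension of $\rho|_N$ to $N^+$.

For $i \ge 1$, Lemma~\ref{lem:sep}(a) for $L'$ gives a finite dimensional $Y \subset L'$ that contains $\rho_{i-1}(N_{i-1})$ and on which $\gamma_i'$ is a product of exponentials of steps. Their coefficients lie in a finite dimensional space $C^*$ of linear forms vanishing on $W_{<i}$. Imitate $\gamma'_i$ exactly by a move $(\alpha,\tilde\rho)$ from $(N_{i-1},\rho_{i-1},H_{i-1})$. Let $\psi_i$ be $\alpha$ composed with the natural map $W \to C$, and let $\rho_i=\tilde\rho|_{N_i}$.

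The sum $\psi=\sum_i \psi_i$ is finite on each vector, and $\psi^*=\rho$ on $E$. By Lemma~\ref{lem:sep}(b), on $\cF(N)$ we have
\[
\rho_j\Gamma(\psi_0+\cdots+\psi_j)=\rho_j\Gamma(\psi_j) \cdots \Gamma(\psi_0)=\gamma_j' \cdots \gamma_1'\rho.
\]
Apply $\varepsilon$ and restrict to $W_{\le j}$. We find that $\psi^*\ev{\mu}$ and $\ev{\rho\mu}$ agree on $W_{\le j}$, for all $j$ and all $\mu \in \cF(N)$. The result for $\cP(E,N)$ follows.
\end{proof}

For each type $\tau=(\lambda,\sigma)$, fix a non-zero element
\[
s_\tau \in S_\lambda(C_\tau^*) \otimes S_\sigma(X_\tau),
\]
where $C_\tau$ and $X_\tau$ are finite dimensional spaces with chosen bases, and $X_\tau$ involves only types lighter than $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}(c)]
Let $\mu \in \cP(E,N)$ be non-zero, with $E$ and $N$ finite dimensional. By (b), it suffices to find some system in which $\mu$ has a non-zero value.

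Suppose $\varepsilon\mu=0$. Fix a basis of $N$. Some basis vector $g \in N_\tau$ then has a non-zero coefficient in $R(E) \otimes \bigoplus_d \cK_d^\tau(N)$. Adjoin new copies of $C_\tau^*$ to $E$ and of $X_\tau$ to $N$. Let $D_1$ be the step that sends $g$ to $s_\tau$ and kills all other basis vectors. Then $D_1\mu \ne 0$ by \eqref{eq:K}. Each repetition of this lowers the degree in $\cF$, so we reach $\varepsilon D_e \cdots D_1\mu \ne 0$ for some $e \ge 0$.

Let $W$ have the $e$ new copies of the spaces $C_\tau$ as its first $e$ layers, and the dual of the original $E$ as its last. Give it the system whose only step in layer $i$ is $D_i$. Then $\varepsilon D_e \cdots D_1\mu$ is a multihomogeneous component of $\ev{\mu}$, so $\ev{\mu} \ne 0$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

\subsection{The standard system} \label{ss:standard}

Let $K=k^d$, and let $\uK$ be the typed space with every component equal to $K$. We define a set of \emph{nodes}, each with a type and a finite set of indices. The basis vectors of $\uK$ are nodes with no indices. Given a node $\nu$ of type $\tau$ and a positive integer $i$ larger than all its indices, take new copies $C_{\nu,i}$ of $C_\tau$ and $X_{\nu,i}$ of $X_\tau$. The basis vectors of $X_{\nu,i}$ are nodes, whose indices are $i$ and those of $\nu$. Weights drop at each generation, so there are at most $n$ generations.

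Let $V_K=K^* \oplus \bigoplus C_{\nu,i}$, with $K^*$ in layer $1$ and $C_{\nu,i}$ in layer $i$. Let $L_K$ be the typed space with the nodes as a basis. The \emph{standard system} is given by $\delta_\nu=\sum_i s_{\nu,i}$, where $s_{\nu,i}$ is the copy of $s_\tau$ in $S_\lambda(C_{\nu,i}^*) \otimes S_\sigma(X_{\nu,i})$.

\begin{lemma}
The standard system is generic, and the forms $\ev{\mu}$ with $\mu \in \cP(K,\uK)$ are quasi-symmetric.
\end{lemma}

\begin{proof}
Suppose $\delta_g$ is negligible and the node $\nu$ occurs in $g$. Restrict to $\bigoplus_i C_{\nu,i}$. By Lemma~\ref{lem:elem}, $\sum_i s_{\nu,i}$ becomes elementary in $S_\sigma(L_K/N)$, for some $N$ spanned by finitely many nodes. If $\sigma \ne \emptyset$, this is impossible because its values span an infinite dimensional space. If $\sigma=\emptyset$, then $|\lambda| \ge 2$. An infinite orthogonal sum of non-zero forms of degree at least $2$ does not factor through a finite dimensional quotient, so this is impossible too.

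A strictly increasing map $u$ acts on $V_K$ and $L_K$ through the indices, fixing $K^*$ and $\uK$. Pull the steps back along $u \colon V_K \to V_K$. Those in layers outside the image of $u$ become zero, and those in layer $u(i)$ act on the nodes $u(\nu)$ as those in layer $i$ act on the nodes $\nu$. Hence $u^*\ev{\mu}=\ev{\mu}$.
\end{proof}

Define
\[
A_K=\bigoplus_j \Hom_{\GL(U)}(S_{\lambda_j}(U),\cP(K,\uK)).
\]
This is a polynomial functor of $K$ with finite dimensional values. By Theorem~\ref{thm:structure}(c), we may regard $A_K$ as a subspace of $P_{\ulam}(V_K)$. By Theorem~\ref{thm:structure}(b), if $a \in A_K$ and $\rho \colon K \to K'$ is linear, then $V(\rho a)$ embeds into $V(a)$.

\begin{proof}[Proof of Theorem~\ref{mainthm}(a)]
Layer the given space $V$, and choose a generic system $L$ for which $\ev{-}$ is bijective. The forms of $V$ come from $\cP(E,N)$ for some finite dimensional $E \subset V^*$ and $N \subset L$. For $K$ large, there is an injection $(E,N) \to (K,\uK)$, which carries these forms to some $a \in A_K$. Theorem~\ref{thm:structure}(b), applied to this injection and to a left inverse of it, gives embeddings in both directions between $V(a)$ and $V$.
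\end{proof}

\subsection{The monoid} \label{ss:monoid}

Define
\[
M_K=\{\phi^*|_{A_K} : \phi \in \End(V_K),\ \phi^*A_K \subset A_K\}.
\]
This is clearly a monoid. Enlarge the standard system to a generic system $L$ for which $\ev{-}$ is bijective. A retraction $(V_K^*,L) \to (K,\uK)$ induces a linear projection $\pi \colon P_{\ulam}(V_K) \to A_K$. Theorem~\ref{thm:structure}(b), with $W=V_K$, gives the following.
\begin{equation} \label{eq:retract}
\text{On each finite dimensional subspace, $\pi$ agrees with $\psi^*$ for some $\psi \in \End(V_K)$.}
\end{equation}

\begin{proof}[Proof of the rest of Theorem~\ref{mainthm}]
Consider the polynomial map
\[
\Theta \colon \End(V_K) \to \End(A_K), \qquad \Theta(\phi)=\pi \circ \phi^*|_{A_K}.
\]
Its image contains $M_K$. Conversely, \eqref{eq:retract} gives $\psi$ with $\Theta(\phi)=(\phi\psi)^*|_{A_K}$. So the image is $M_K$, and Lemma~\ref{lem:image}(b) gives the parametrization. If $b=\phi^*a$ with $a,b \in A_K$, then $b=\pi b=\Theta(\phi)a$. This proves (b).

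By Lemma~\ref{lem:image}(a), the closure $\ol{M}$ of $M_K$ is irreducible, and $M_K$ contains a dense open subset of it. The set $G=\ol{M} \cap \GL(A_K)$ is a closed submonoid of $\GL(A_K)$, and hence a subgroup. It is open in $\ol{M}$, so it is connected and dense. Every element of $G$ is a product of two elements of any given dense open subset. Thus $G \subset M_K$, and $G=G_K$.

In particular, $\ol{M_Ka}=\ol{G_Ka}$. An orbit is open in its closure, so
\begin{equation} \label{eq:closure}
\ol{M_Ka}=\ol{M_Kb} \quad \Longleftrightarrow \quad G_Ka=G_Kb.
\end{equation}
Together with (b), this proves (c).

For any $\ulam$-space $(V,f)$, let $\mathcal{Z}_V(K)$ be the closure of the set of $a \in A_K$ such that $V(a)$ embeds into $V$. Then $\mathcal{Z}_V$ is a closed subfunctor of $K \mapsto A_K$, and $\mathcal{Z}_W \subset \mathcal{Z}_V$ if $W$ embeds into $V$. If $V$ is isogenous to $V(a)$ with $a \in A_K$, then $\mathcal{Z}_V(K)=\ol{M_Ka}$ by (b). So (a) and \eqref{eq:closure} show:
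\begin{equation} \label{eq:invariant}
\text{Countable spaces $V$ and $W$ are isogenous if and only if $\mathcal{Z}_V=\mathcal{Z}_W$.}
\end{equation}

It remains to prove (d). By \eqref{eq:retract}, $\mathcal{Z}_V(K)$ is the closure of the image of the polynomial map $\Hom(V_K,V) \to A_K$ given by $\phi \mapsto \pi\phi^*f$. By Lemma~\ref{lem:image}(a), a finite dimensional space of maps $\phi$ already has dense image. Let $V_0$ be the sum of the images of these maps, over all $K=k^d$. It is countable, and $\mathcal{Z}_{V_0}=\mathcal{Z}_V$. If a countable space $W$ embeds into $V$, then it embeds into a countable subspace $V_1 \supset V_0$. We have $\mathcal{Z}_{V_1}=\mathcal{Z}_{V_0}$, so $V_1$ embeds into $V_0$ by \eqref{eq:invariant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
By \eqref{eq:invariant}, $V \mapsto \mathcal{Z}_V$ is an injective, order-preserving map from $\sY_{\ulam}$ to the closed subfunctors of a polynomial functor. Apply Draisma's theorem.
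\end{proof}

\section{Proof of Theorem~\ref{thm:quartic}}

Take $U=k$ and $n=4$. We use three facts from \cite[Proposition~2.4, Theorem~1.4]{BDS} about forms on countable spaces. The form $q$ specializes to every quadric. The form $c^\infty$ specializes to every cubic. The form $c+\sum_{j \le e} x_jq_j$ specializes to every cubic of residual rank at most $e$. A bar denotes the class of a quadric modulo those of finite strength.

\subsection{Normal forms}

Let $f$ be a quartic in coordinates $w_1,w_2,\ldots$. We can write
\begin{equation} \label{eq:peel}
f=\sum_i (w_iC_i+w_i^2Q_i),
\end{equation}
where $C_i=(\partial_if)_{>i}$, and $Q_i$ is a quadric in $w_i,w_{i+1},\ldots$ with $2\ol{Q}_i=\ol{\partial_i^2f}$.

\begin{lemma} \label{lem:absorb}
The form $h^\infty$ specializes to $f$. So does $h^q$ if all $\partial_vf$ have finite strength; so does $h^c$ if all $\partial_vf$ have residual rank $0$; and so does $h$ if both conditions hold.
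\end{lemma}

\begin{proof}
In the four cases, the $i$th term of \eqref{eq:peel} is a finite sum of specializations of $zc^\infty$, $z^2q$, $zc$ and $z^4$, respectively. In the second case, write each product of two linear forms as a difference of squares. In the last, note that a cubic $\sum \ell_jQ'_j$ of residual rank $0$, with the $\ell_j$ independent, has all $\ol{Q'_j}=0$; so it is a polynomial in finitely many linear forms. The specializations for the $i$th term can be chosen to involve only $w_i,w_{i+1},\ldots$. They therefore assemble into one linear map.
\end{proof}

Each form $g$ in Example~\ref{ex:basic} is isomorphic to the orthogonal sum of two copies of itself. So if $g$ specializes to a form $g'$ in other variables, then it specializes to $g \pm g'$. Hence replacing $g$ by $g+g'$ does not change the isogeny class of an expression in which the variables of $g$ enter only through $g$. We say that $g$ \emph{absorbs} $g'$.

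Let $f$ be non-degenerate. By Theorem~\ref{mainthm}(a) and Example~\ref{ex:types}, we may assume
\[
f=f_0+\sum \ell_jc_j+\sum \ell_j'c_j^\infty+\Phi+\epsilon h+\epsilon^qh^q+\epsilon^ch^c+\epsilon^\infty h^\infty, \qquad \Phi=\sum p_jq_j+\sum B_{jl}[q_j|q_l],
\]
with $f_0,\ell_j,\ell_j',p_j \in k[x]$. Here we have changed basis within each type, as Theorem~\ref{thm:structure}(b) allows, so that each $\epsilon$ is $0$ or $1$.

We claim that $f$ specializes to $f+h$, with $h$ in new variables. This follows from Lemma~\ref{lem:absorb} if some $\epsilon$ is $1$. Otherwise $B$ is not symmetric, or $f$ would have finite strength. Say $B_{12} \ne B_{21}$. In all the $q_j$, move the variables of index $i$ to index $5i$. At the four indices preceding $5i$, set the variables of $q_1,q_2,q_1,q_2$ equal to $z_i,z_i,\sqrt{-1}z_i,\sqrt{-1}z_i$ in turn, and set the remaining ones to zero. This preserves each $q_j$ and adds $(B_{12}-B_{21})h$ to $\Phi$, proving the claim.

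We may thus assume $\epsilon=1$, and let $h$ absorb $f_0$. Choose coordinates so that $x_1,\ldots,x_s$ are a basis for the span of the $\ell'_j$, and $x_1,\ldots,x_r$ are one for the span of all $\ell_j$ and $\ell'_j$. Change basis among the $c_j$ and among the $c_j^\infty$, and let $c_i^\infty$ absorb the rest of the coefficient of $x_i$ for $i \le s$. The two sums become $F_{s,r}$. If $\epsilon^c=1$, then $h^c$ absorbs any further terms $x_ic_i$, so we may replace $F_{s,r}+h^c$ by $F_{s,\infty}$.

All derivatives of $\Phi$ have finite strength, and direct computation gives
\begin{equation} \label{eq:second}
\tfrac12\ol{\partial_v^2\Phi}=\sum_l \Big(p_l(v)+\sum_j B_{jl}q_j(v)\Big)\ol{q}_l.
\end{equation}
By Lemma~\ref{lem:absorb}, $f$ is isogenous to (I) if $\epsilon^\infty=1$, and otherwise to (II) or (III) according as $\epsilon^q$ is $1$ or $0$.

\subsection{Embeddings}

Differentiation shows that $s(V)=\infty$ for (I). For (II) and (III), it shows that $V^\flat$ is cut out by the $x_i$ with $i \le s$, and $V^\sharp$ by those with $i \le r$. Any embedding $\phi \colon W \to V$ satisfies $\phi^{-1}(V^\flat) \subset W^\flat$ and $\phi^{-1}(V^\sharp) \subset W^\sharp$. Part (a) is contained in Lemma~\ref{lem:absorb}.

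(b) Necessity is now clear. Conversely, we may assume $\dim W=\aleph_0$. Choose a basis of $W$ whose $i$th vector lies in $W^\flat$ for $i>s$ and in $W^\sharp$ for $i>r$, and use \eqref{eq:peel}. For $i \le s$, the term $w_iC_i$ is a specialization of $x_ic_i^\infty$. For $s<i \le r$, the cubic $C_i$ is a specialization of $c_i$ plus a form of finite strength. For $i>r$, it has finite strength. What remains is a specialization of $h^q$, as in Lemma~\ref{lem:absorb}.

(c) The space (I) is excluded because its invariant $s$ is infinite. For (III), the class $\frac12\ol{\partial_v^2f}$ is given by \eqref{eq:second} when $v \in V^\flat$. So these classes span a finite dimensional space, and the same holds on a finite codimension subspace of anything that embeds into (III). This fails for (II), because of the term $h^q$.

(d) Let $V'$ be the space with the primed data, and let $\phi \colon V' \to V$ be an embedding. Choose a retraction $\varpi$ of $(V')^*$ onto the span of the $x_i$, and put $\rho(x_i)=\varpi\phi^*x_i$. The two inclusions above give the first two conditions.

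Extend $\Sym^2\varpi$ to a projection $\Pi$ from all quadrics on $V'$ onto $k[x]_2 \oplus \mathrm{span}(q'_l)$. Define $A$ and $u$ by $\Pi\phi^*q_j=\sum_l A_{jl}q'_l+u_j$. Comparing second derivatives along $\phi^{-1}(V^\flat)$ gives
\[
\sum_l \Big(p'_l+\sum_j B'_{jl}q'_j\Big) \otimes \ol{q'_l} \equiv \sum_l \phi^*\Big(p_l+\sum_j B_{jl}q_j\Big) \otimes \ol{\phi^*q_l},
\]
modulo multiples of $\phi^*x_1,\ldots,\phi^*x_s$ in the first factor. Applying $\Pi$ to both factors gives the third condition.

Conversely, suppose $\rho$, $A$ and $u$ are given. Specialize $x_i$ to $\rho(x_i)$ for the finitely many $i$ that matter, and specialize $q_j$ to $\sum_l A_{jl}q'_l+u_j$. Let $\Phi''$ be the resulting specialization of $\Phi$, and put $\tilde p=p'-A^T(\rho(p)+B^Tu)$. Then $\Phi'-\Phi''-\sum_l \tilde p_lq'_l$ has first derivatives of finite strength, and by \eqref{eq:second} so are its second derivatives. By Lemma~\ref{lem:absorb}, its sum with the term $h$ of $V'$ is a specialization of $h$.

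It remains to obtain $F_{s',r'}+\sum_l \tilde p_lq'_l$ from $F_{s,r}$. The $\tilde p_l$ and the $x_i$ with $i \le s'$ lie in the ideal $(\rho(x_1),\ldots,\rho(x_s))$. So the terms that contain them arise by specializing $c_1^\infty,\ldots,c_s^\infty$. If $r<\infty$, the second condition expresses the remaining terms as $\sum_{i \le r} \rho(x_i)C_i$ with $\rrk(C_i)=0$, and these arise from the cubics in $F_{s,r}$ as well. If $r=\infty$, they arise from the terms $x_ic_i$ whose $x_i$ has not yet been used. This completes the proof. \qed

\end{document}
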